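\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\dv}{div}

\title{Rough transport and continuity equations by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bellingeri, Djurdjevac, Friz and Tapia that transport and continuity equations driven by a weakly geometric rough path of any H\"older exponent are well posed. The graded estimates that define a solution all come from one application of the Landau--Kolmogorov inequality.
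\end{abstract}

\tableofcontents

\section{Introduction}
Let $f_1,\dots,f_d$ be vector fields on $\R^n$ and put $\Gamma_i=f_i\cdot D_x$. For a smooth signal $W\colon[0,T]\to\R^d$, the backward \emph{transport equation}
\begin{equation}\label{eq:T}
-\dd u_t=\sum_{i=1}^d\Gamma_iu_t\,\dd W^i_t,\qquad u_T=g,
\end{equation}
and the forward \emph{continuity equation}
\begin{equation}\label{eq:C}
\dd\rho_t=-\sum_{i=1}^d\dv_x(f_i\rho_t)\,\dd W^i_t,\qquad \rho_0=\mu,
\end{equation}
are solved by characteristics. If $\Phi_{st}$ denotes the flow of $\dd X=\sum_if_i(X)\,\dd W^i$ from time $s$ to time $t$, then
\begin{equation}\label{eq:char}
u_t=g\circ\Phi_{tT},\qquad \rho_t=(\Phi_{0t})_\#\mu .
\end{equation}

These formulas still make sense when $W$ is replaced by a rough path $\bW$. The problem is then to show that they give the unique solutions in an intrinsic sense, one that mentions neither the flow nor approximations of $\bW$. Intrinsic theories for H\"older exponents above $1/3$ are due to Bailleul--Gubinelli \cite{BG17} and Diehl--Friz--Stannat \cite{DFS17}. Bellingeri, Djurdjevac, Friz and Tapia \cite{BDFT} reached all exponents with the following theorem, which we reprove here.

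\begin{thm}\label{thm:main}
Let $\gamma\in(0,1]$ and $N=\lfloor1/\gamma\rfloor$. Let $\bW$ be a weakly geometric $\gamma$-H\"older rough path and let $f_1,\dots,f_d\in\CC^{2N+1}_b$. For every $g\in\CC^{N+1}$ the rough transport equation has exactly one regular solution. For every finite measure $\mu$ the rough continuity equation has exactly one measure-valued solution. They are given by \eqref{eq:char}.
\end{thm}

The notions of solution are those of \cite{BDFT}. They are recalled in Definitions~\ref{def:T} and~\ref{def:C}; two misprints concerning the continuity equation are corrected in Remark~\ref{rem:order}.

Write $\delta=|t-s|^\gamma$. A regular solution has to satisfy a hierarchy of expansions: for each $k\le N$, its derivatives $\Gamma_{i_1}\cdots\Gamma_{i_k}u$ must be expanded with an error of order $\delta^{N+1-k}$. In \cite{BDFT} these expansions are computed. This takes a composition theorem for controlled rough paths, a Fa\`a di Bruno formula, an expansion of every derivative of the flow, and a resummation of the resulting shuffle products.

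Our observation is that $N+1-k$ is an interpolation exponent. Let $\Psi_{st}$ be the flow of the \emph{ordinary} differential equation driven by a path of length $O(\delta)$ whose signature is $\bW_{st}$. For $\phi\in\CC_b^{N+1}$, the difference $\phi\circ\Phi_{st}-\phi\circ\Psi_{st}$ is
\[
O(\delta^{N+1})\ \text{ in }\CC^0_b\quad\text{and}\quad O(1)\ \text{ in }\CC_b^{N+1},\qquad\text{hence}\quad O(\delta^{N+1-k})\ \text{ in }\CC^k_b .
\]
It remains to expand $\phi\circ\Psi_{st}$, and the fundamental theorem of calculus does that. The outcome is a single estimate, Theorem~\ref{thm:key}, from which existence and uniqueness for both equations follow in a few lines each. There are no controlled paths, rough integrals or shuffle computations, and no derivative of the flow is ever expanded.

We quote two textbook results from \cite{FV10}: Chow's theorem, and the existence of a smooth solution flow for a rough differential equation (Theorems~\ref{thm:chow} and~\ref{thm:flow}). The proof in \cite{BDFT} rests on the same material. The flow theorem is quoted there from the same book, and so is the approximation of $\bW$ by smooth paths implicit in it, which comes from Chow's theorem.

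\medskip
\noindent\textbf{Relation to existing works:}
Replacing a rough increment by a short path with the same signature is the geodesic method of Friz--Victoir \cite{FV08,FV10}, which builds on Davie \cite{Dav08}. Expansions of $\phi\circ\Phi_{st}$ in the supremum norm, that is, the case $k=0$ of Theorem~\ref{thm:key}, are well known; see \cite{Bai15,BDFT}. Trading space regularity for time regularity at the scale $\delta$ is familiar from the smoothing operators in the theory of unbounded rough drivers \cite{BG17,DGHT19}. Our uniqueness proofs keep the strategy of \cite{BDFT}, namely constancy along characteristics and duality, but the downward induction over words used there disappears. What we have not found in the literature is the use of interpolation between the rough and the geodesic flow to obtain the hierarchy.

The level-two case is presented in \cite[Chapter~12]{FH20}, and a composition calculus for space-time controlled fields at that level is developed in \cite{DFJS26}. For the combinatorics of controlled paths at arbitrary level see \cite{CDLF22}. Nilssen and Vean \cite{NV26} recently extended unbounded rough drivers to arbitrary order. They allow rougher coefficients and a DiPerna--Lions drift, and obtain $L^2$ solutions rather than the regular and measure-valued solutions considered here.

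\subsection*{Notations}
Throughout, $T>0$ is fixed, $0\le s\le t\le T$, and $\gamma,N,\bW,f$ are as in Theorem~\ref{thm:main}. Note that $(N+1)\gamma>1$. We write $\|\phi\|_k=\max_{j\le k}\sup_x|D^j\phi(x)|$, and $\|\phi\|_{k;K}$ when the supremum is restricted to a set $K$. The space $\CC^k_b$ consists of the $\CC^k$ functions with $\|\phi\|_k<\infty$. Constants hidden in $\lesssim$ depend only on $n,d,\gamma,T,f,\bW$.

A word $v=v_1\cdots v_p$ has letters in $\{1,\dots,d\}$ and length $|v|=p$. We set $\Gamma_v=\Gamma_{v_1}\circ\dots\circ\Gamma_{v_p}$, so that $\Gamma_w\Gamma_v=\Gamma_{wv}$. For the empty word $\varepsilon$, $\Gamma_\varepsilon$ is the identity. The product and chain rules give
\begin{align}
\|\Gamma_v\phi\|_k&\lesssim\|\phi\|_{k+|v|}&&\text{if }k+|v|\le N+1,\label{eq:prod}\\
\|\phi\circ F\|_k&\lesssim\|\phi\|_k&&\text{if }k\le N+1\text{ and }\|DF\|_N\lesssim1.\label{eq:chain}
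\end{align}

\section{Rough paths}
The signature of a Lipschitz path $h\colon[0,1]\to\R^d$ has coordinates $\langle S(h),e_\varepsilon\rangle=1$ and
\[
\langle S(h),e_v\rangle=\int_{0<r_1<\dots<r_p<1}\dd h^{v_1}_{r_1}\cdots\dd h^{v_p}_{r_p},\qquad p=|v|\ge1.
\]
Its truncation to words of length at most $N$ belongs to the free step-$N$ nilpotent group $G^{(N)}$, which is also the group of step-$N$ truncated characters of the shuffle algebra.

\begin{defn}
A \emph{weakly geometric $\gamma$-H\"older rough path} is a path $\bW\colon[0,T]\to G^{(N)}$ whose increments $\bW_{st}=\bW_s^{-1}\bW_t$ satisfy $|\langle\bW_{st},e_v\rangle|\le C|t-s|^{|v|\gamma}$ for some constant $C$ and all words with $1\le|v|\le N$.
\end{defn}

The next statement is Chow's theorem combined with the equivalence of homogeneous norms on $G^{(N)}$.

\begin{thm}[{\cite[Section 7.5]{FV10}}]\label{thm:chow}
Every $\mathbf a\in G^{(N)}$ is the truncated signature of a Lipschitz path of length at most $C(d,N)\max_{1\le|v|\le N}|\langle\mathbf a,e_v\rangle|^{1/|v|}$.
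\end{thm}

For each $s\le t$ we may therefore fix a Lipschitz path $h^{st}\colon[0,1]\to\R^d$ such that
\begin{equation}\label{eq:h}
\langle S(h^{st}),e_v\rangle=\langle\bW_{st},e_v\rangle\quad\text{for }|v|\le N,\qquad \operatorname{length}(h^{st})\lesssim|t-s|^\gamma .
\end{equation}
All our expansions are written with the differential operators
\[
A^m_{st}=\sum_{0\le|v|\le m}\langle\bW_{st},e_v\rangle\,\Gamma_v,\qquad 0\le m\le N .
\]

\section{Rough differential equations}
\subsection{The flow}
Following Davie, a path $X$ solves the rough differential equation
\begin{equation}\label{eq:RDE}
\dd X_t=\sum_{i=1}^df_i(X_t)\,\dd\bW^i_t
\end{equation}
if $X_t=(A^N_{st}\id)(X_s)+O(|t-s|^{(N+1)\gamma})$. Here the operators act componentwise on the identity map of $\R^n$. We use the standard theorem on this equation in the following form.

\begin{thm}[{\cite[Corollary 10.15, Theorem 10.26, Proposition 11.11]{FV10}}]\label{thm:flow}
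Equation \eqref{eq:RDE} generates a flow of maps $\Phi_{st}\colon\R^n\to\R^n$, with $\Phi_{tt}=\id$ and $\Phi_{rt}=\Phi_{st}\circ\Phi_{rs}$ for $r\le s\le t$, such that
\begin{enumerate}
\item[(i)] $\|\Phi_{st}-A^N_{st}\id\|_0\lesssim|t-s|^{(N+1)\gamma}$;
\item[(ii)] $\Phi_{st}(x)$ and its $x$-derivatives up to order $N+1$ exist and are continuous in $(s,t,x)$, and $\|D\Phi_{st}\|_N\lesssim1$.
\end{enumerate}
\end{thm}

In the terms of \cite{FV10}, $\bW$ has finite $p$-variation with $p=1/\gamma$. Vector fields of class $\mathrm{Lip}^{\beta+k-1}$ with $\beta>p$ give a flow of $\CC^k$ diffeomorphisms $\Phi_{0t}$ whose derivatives, and those of the inverses, are bounded and jointly continuous. We take $\beta=k=N+1$ and $\Phi_{st}=\Phi_{0t}\circ\Phi_{0s}^{-1}$.

Let $\Psi_{st}$ be the time-one map of the ordinary differential equation $\dd Y_r=\sum_if_i(Y_r)\,\dd h^i_r$, where $h=h^{st}$. For this map the expansion we want is Taylor's formula.

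\begin{lem}\label{lem:ode}
We have $\|D\Psi_{st}\|_N\lesssim1$. If $k,m\ge0$, $k+m\le N$ and $\phi\in\CC^{k+m+1}$, then
\begin{equation}\label{eq:ode}
\|\phi\circ\Psi_{st}-A^m_{st}\phi\|_k\lesssim|t-s|^{(m+1)\gamma}\max_{|v|=m+1}\|\Gamma_v\phi\|_k .
\end{equation}
\end{lem}

\begin{proof}
Let $Y_r\colon\R^n\to\R^n$, $0\le r\le1$, be the flow of the equation, with $Y_0=\id$ and $Y_1=\Psi_{st}$. Since $f\in\CC_b^{N+1}$ and $\operatorname{length}(h)\lesssim1$, Gronwall's lemma applied to the variational equations gives $\|DY_r\|_N\lesssim1$. For every $\psi\in\CC^1$,
\[
\psi\circ Y_r=\psi+\sum_{i=1}^d\int_0^r(\Gamma_i\psi)\circ Y_q\,\dd h^i_q .
\]
Apply this to $\phi$, and then $m$ more times to the integrand. By \eqref{eq:h} the terms without $Y$ add up to $A^m_{st}\phi$, so that
\[
\phi\circ\Psi_{st}-A^m_{st}\phi=\sum_{|v|=m+1}\ \int_{0<r_1<\dots<r_{m+1}<1}(\Gamma_v\phi)\circ Y_{r_1}\ \dd h^{v_1}_{r_1}\cdots\dd h^{v_{m+1}}_{r_{m+1}} .
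\]
By \eqref{eq:chain}, the integrand has $\CC^k_b$ norm $\lesssim\|\Gamma_v\phi\|_k$. The integrating measure has total variation at most $\operatorname{length}(h)^{m+1}\lesssim|t-s|^{(m+1)\gamma}$.
\end{proof}

Take $\phi=\id$, $k=0$ and $m=N$ in \eqref{eq:ode}. The functions $\Gamma_v\id$ with $|v|=N+1$ are bounded, so comparison with Theorem~\ref{thm:flow}(i) gives
\begin{equation}\label{eq:close}
\|\Phi_{st}-\Psi_{st}\|_0\lesssim|t-s|^{(N+1)\gamma}.
\end{equation}

\subsection{The It\^o--Davie formula with spatial derivatives}
We recall the Landau--Kolmogorov inequality together with its usual proof.

\begin{lem}\label{lem:LK}
If $R\in\CC^l_b(\R^n)$, $0\le j<l$ and $\delta>0$, then
\[
\delta^j\|D^jR\|_0\le C(n,l)\bigl(\|R\|_0+\delta^l\|D^lR\|_0\bigr).
\]
\end{lem}

\begin{proof}
Fix $x$, and let $P$ be the Taylor polynomial of degree $l-1$ of $y\mapsto R(x+\delta y)$ at $y=0$. On the unit ball, $|P|\le\|R\|_0+C\delta^l\|D^lR\|_0$. All norms on the space of polynomials of degree less than $l$ are equivalent. Hence the same bound holds, up to a constant, for $D^jP(0)=\delta^jD^jR(x)$.
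\end{proof}

\begin{thm}\label{thm:key}
If $k,m\ge0$, $k+m\le N$ and $\phi\in\CC^{k+m+1}_b$, then
\begin{equation}\label{eq:key}
\|\phi\circ\Phi_{st}-A^m_{st}\phi\|_k\lesssim|t-s|^{(m+1)\gamma}\,\|\phi\|_{k+m+1}.
\end{equation}
\end{thm}

\begin{proof}
We may assume $s<t$. Put $\delta=|t-s|^\gamma\le T^\gamma$ and $l=k+m+1\le N+1$, and normalise $\|\phi\|_l=1$. Let
\[
R=\phi\circ\Phi_{st}-\phi\circ\Psi_{st}.
\]
Since $\phi$ is Lipschitz, \eqref{eq:close} gives $\|R\|_0\lesssim\delta^{N+1}\lesssim\delta^l$. By \eqref{eq:chain}, each of the two terms of $R$ is bounded in $\CC^l_b$, so $\|D^lR\|_0\lesssim1$. Lemma~\ref{lem:LK} now yields
\[
\|D^jR\|_0\lesssim\delta^{l-j}\lesssim\delta^{m+1}\qquad\text{for }0\le j\le k.
\]
Finally, $\|\phi\circ\Psi_{st}-A^m_{st}\phi\|_k\lesssim\delta^{m+1}$ by \eqref{eq:ode} and \eqref{eq:prod}.
\end{proof}

Unbounded terminal data require a local form of this estimate.

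\begin{cor}\label{cor:loc}
For every compact $K\subset\R^n$ there are a compact $K'$ and a constant $C_K$ such that, for all $s\le t$, $k+m\le N$ and $\phi\in\CC^{N+1}$,
\[
\|\phi\circ\Phi_{st}-A^m_{st}\phi\|_{k;K}\le C_K|t-s|^{(m+1)\gamma}\,\|\phi\|_{N+1;K'} .
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:flow}(i), $L=\sup_{s\le t}\|\Phi_{st}-\id\|_0$ is finite. Choose $\chi\in\CC_c^\infty$ equal to $1$ at all points within distance $L+1$ of $K$, and let $K'$ be its support. Apply \eqref{eq:key} to $\chi\phi$.
\end{proof}

\section{Rough transport and continuity}
\subsection{Rough transport equation}
Let $\CC^{\gamma,N+1}$ be the space of functions $u\colon[0,T]\times\R^n\to\R$ that are $\gamma$-H\"older in time, locally uniformly in space, and of class $\CC^{N+1}$ in space, with $\sup_t\|u_t\|_{N+1;K}<\infty$ for every compact $K$.

\begin{defn}[{\cite[Definition 4.1]{BDFT}}]\label{def:T}
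A function $u\in\CC^{\gamma,N+1}$ with $u_T=g$ is a \emph{regular solution} of \eqref{eq:T} driven by $\bW$ if, for every word $w$ with $|w|\le N$,
\begin{equation}\label{eq:defT}
\Gamma_wu_s(x)=\sum_{0\le|v|\le N-|w|}\Gamma_{wv}u_t(x)\,\langle\bW_{st},e_v\rangle+O\bigl(|t-s|^{(N+1-|w|)\gamma}\bigr),
\end{equation}
uniformly in $s<t$ and locally uniformly in $x$.
\end{defn}

\begin{thm}\label{thm:ex}
For $g\in\CC^{N+1}$, the function $u_t=g\circ\Phi_{tT}$ is a regular solution. Its spatial derivatives up to order $N+1$ are jointly continuous, and those up to order $N$ are $\gamma$-H\"older in time, locally uniformly in space.
\end{thm}

\begin{proof}
Joint continuity of the derivatives, and with it their local boundedness, follows from Theorem~\ref{thm:flow}(ii). The flow property gives $u_s=u_t\circ\Phi_{st}$. Corollary~\ref{cor:loc} with $\phi=u_t$ therefore shows that
\[
\|u_s-A^{m}_{st}u_t\|_{N-m;K}=O\bigl(|t-s|^{(m+1)\gamma}\bigr),\qquad 0\le m\le N,
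\]
for every compact $K$. The case $m=0$ is the H\"older continuity in time. Given $w$, take $m=N-|w|$. The remainder in \eqref{eq:defT} is $\Gamma_w(u_s-A^m_{st}u_t)$, and $\Gamma_w$ is a differential operator of order $N-m$ with bounded coefficients. This proves \eqref{eq:defT}.
\end{proof}

\begin{thm}\label{thm:un}
If $u\in\CC^{\gamma,N+1}$ satisfies $u_T=g$ and \eqref{eq:defT} for the empty word, then $u_t=g\circ\Phi_{tT}$ for all $t$. In particular, regular solutions are unique.
\end{thm}

\begin{proof}
By hypothesis and by Corollary~\ref{cor:loc} with $k=0$ and $m=N$, both $u_s$ and $u_t\circ\Phi_{st}$ equal $A^N_{st}u_t+O(|t-s|^{(N+1)\gamma})$, locally uniformly in space. Fix $(r,x)$ and let $X_t=\Phi_{rt}(x)$, a path that stays in a compact set. Evaluating at $X_s$ gives
\[
u_t(X_t)-u_s(X_s)=O\bigl(|t-s|^{(N+1)\gamma}\bigr),\qquad r\le s<t\le T.
\]
Since $(N+1)\gamma>1$, the function $t\mapsto u_t(X_t)$ is constant. Thus $u_r(x)=g(X_T)$.
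\end{proof}

\begin{rem}
The two theorems together show that, within $\CC^{\gamma,N+1}$, the estimate \eqref{eq:defT} for the empty word implies all the others.
\end{rem}

\subsection{Continuity equation and weak formulation}
Let $\mathcal M(\R^n)$ denote the finite Borel measures, which we allow to be signed, and write $\rho(\phi)=\int\phi\,\dd\rho$.

\begin{defn}[{\cite[Definition 4.5]{BDFT}}]\label{def:C}
A map $\rho\colon[0,T]\to\mathcal M(\R^n)$ with $\rho_0=\mu$ is a \emph{measure-valued solution} of \eqref{eq:C} driven by $\bW$ if, for every word $w$ with $|w|\le N$,
\begin{equation}\label{eq:defC}
\rho_t(\Gamma_w\phi)=\sum_{0\le|v|\le N-|w|}\rho_s(\Gamma_{vw}\phi)\,\langle\bW_{st},e_v\rangle+O\bigl(|t-s|^{(N+1-|w|)\gamma}\bigr),
\end{equation}
uniformly in $s<t$ and in $\phi$ in bounded subsets of $\CC^{N+1}_b$.
\end{defn}

\begin{thm}\label{thm:C}
For every $\mu\in\mathcal M(\R^n)$, the unique measure-valued solution is $\rho_t=(\Phi_{0t})_\#\mu$.
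\end{thm}

\begin{proof}
\emph{(Existence)} The push-forwards satisfy $\|\rho_s\|_\TV\le\|\mu\|_\TV$ and $\rho_t(\psi)=\rho_s(\psi\circ\Phi_{st})$. With $\psi=\Gamma_w\phi$ and $m=N-|w|$, the remainder in \eqref{eq:defC} is $\rho_s(\psi\circ\Phi_{st}-A^m_{st}\psi)$. By \eqref{eq:key} with $k=0$ and by \eqref{eq:prod}, its absolute value is $\lesssim\|\mu\|_\TV\,|t-s|^{(m+1)\gamma}\|\phi\|_{N+1}$.

\medskip\noindent
\emph{(Uniqueness)} Let $\rho$ be any solution. Fix $\tau\in(0,T]$ and $g\in\CC_b^{N+1}$, and for $t\le\tau$ put
\[
u_t=g\circ\Phi_{t\tau},\qquad\alpha(t)=\rho_t(u_t).
\]
It suffices to show that $\alpha$ is constant, because then $\rho_\tau(g)=\mu(g\circ\Phi_{0\tau})$ for all such $g$, and this determines $\rho_\tau$. The functions $u_t$ are bounded in $\CC_b^{N+1}$ by \eqref{eq:chain}, and
\[
\alpha(t)-\alpha(s)=\bigl[\rho_t(u_t)-\rho_s(A^N_{st}u_t)\bigr]+\rho_s\bigl(A^N_{st}u_t-u_t\circ\Phi_{st}\bigr).
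\]
Estimate the bracket by \eqref{eq:defC} with $w=\varepsilon$, and the last term by \eqref{eq:key}. This gives
\begin{equation}\label{eq:alpha}
|\alpha(t)-\alpha(s)|\le C\,(1+\|\rho_s\|_\TV)\,|t-s|^{(N+1)\gamma}.
\end{equation}
If $\sup_s\|\rho_s\|_\TV<\infty$, then $\alpha$ is constant and we are done. This covers positive solutions, whose mass is bounded by \eqref{eq:defC} with $\phi=1$.

For signed solutions no such bound need be assumed. By \eqref{eq:alpha}, $\alpha$ has right derivative zero at every point of $[0,\tau)$, so it is constant as soon as it is left continuous. Write
\[
\alpha(t)-\alpha(s)=\rho_t(u_t-u_s)+(\rho_t-\rho_s)(u_s)
\]
and let $s\uparrow t$. The first term tends to zero, since $\|u_t-u_s\|_0=O(|t-s|^\gamma)$ by \eqref{eq:key} with $k=m=0$. For the second, \eqref{eq:defC} on the interval $[0,s]$ shows that the numbers $\rho_s(\Gamma_vu_s)$, $|v|\le N$, are bounded uniformly in $s$. Then \eqref{eq:defC} on $[s,t]$ with $w=\varepsilon$ gives $(\rho_t-\rho_s)(u_s)=O(|t-s|^\gamma)$.
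\end{proof}

Theorems~\ref{thm:ex}, \ref{thm:un} and~\ref{thm:C} prove Theorem~\ref{thm:main}.

\begin{rem}\label{rem:order}
The February 2020 version of \cite{BDFT} displays \eqref{eq:C} with the opposite sign, although its weak formulation and its solution formula have the sign used here. It also prints $\Gamma_{wv}$ instead of $\Gamma_{vw}$ in \eqref{eq:defC}. Our uniqueness proof works verbatim with either order, but existence requires $\Gamma_{vw}$. Indeed, take $n=1$, $f_1=1$, $f_2=\sin$, $\gamma=1/2$, the canonical lift of $W_t=(0,\sqrt t)$, and $\mu$ the Dirac mass at $0$. Then $\rho_t=\mu$ for all $t$, and the printed order with $w=1$ and $s=0$ would force $\phi'(0)\sqrt t=O(t)$.
\end{rem}

\begin{rem}
Only Theorem~\ref{thm:flow}(ii) uses more than $N+1$ derivatives of $f$. By the form of that theorem recalled after its statement, the same proof gives Theorem~\ref{thm:main} for $f\in\mathrm{Lip}^\kappa$ with any $\kappa>N+1/\gamma$.
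\end{rem}

\end{document}
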